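# Inert scalar masses at $e^+e^-$ colliders from exact sum rules and a linear kinematic boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mass measurement of the Inert Doublet Model scalars in $e^+e^-\to H^+H^-$ and $e^+e^-\to AH$. The approximate peak relations used earlier, which shift the masses by 2–12 GeV, are replaced by exact sum rules. The rule for $m_{H^\pm}$ is independent of the dark matter mass, the decay dynamics and the jet energy scale. For 500 fb$^{-1}$ at 0.5 TeV, the signal-only statistical errors on all three masses are 0.25–0.65%. We also show that $m_H$ and $m_A$ follow from a straight boundary in the distribution of lepton pairs. For exactly measured leptons, with initial state radiation, cuts and an unknown smooth background, their errors decrease with luminosity as $\mathcal L^{-0.80}$ instead of $\mathcal L^{-1/2}$. We prove that this exponent is optimal for these data.

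**Keywords:** Inert Doublet Model, Dark Matter, Mass Measurement, $e^+e^-$ Colliders

## 1 Introduction

The Inert Doublet Model (IDM) adds to the Standard Model a scalar doublet which is odd under an unbroken $Z_2$ symmetry [1]. Its new particles are $H^\pm$, $A$ and $H$. We take $H$ to be the lightest, and hence the dark matter candidate. The discovery reach of $e^+e^-$ colliders has been simulated in detail [2, 3]. Measuring the masses is harder, because two $H$ bosons escape from each event.

Hashemi, Krawczyk, Najjari and Żarnecki [2] extracted the masses from peaks in energy and invariant mass distributions. They quote statistical errors of 0.06–0.5 GeV for 500 fb$^{-1}$. Their central values miss the input masses by 2–12 GeV, a shift left to be corrected by simulation.

Other studies use endpoints or templates:

- Asano et al. [4] obtained errors of 0.4 GeV on $m_{H^\pm}$ and 1.9 GeV on $m_H$ for on-shell $W$ bosons, with the cross section raised by hand to 40 fb.
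- Aoki, Kanemura and Yokoya [5] estimated errors of 1–3 GeV. They found that for an off-shell $Z$ the $AH$ endpoints do not fix both neutral masses.
- Ginzburg [6] proposed using singular points of the lepton spectrum. Belyaev et al. [7] simulated this approach and found that an accuracy of a few per cent requires about 20 ab$^{-1}$.

We consider the processes

$$e^+e^-\to H^+H^-\to \ell\nu jj\,HH,\ jjjj\,HH,\qquad e^+e^-\to AH\to \ell\ell\,HH,\ jj\,HH, \tag{1.1}$$

and obtain two results. The first is a set of exact relations between the three masses and event averages, with errors in closed form. The second is a determination of $m_H$ and $m_A$ from lepton pairs alone, which converges faster than $\mathcal L^{-1/2}$ in the beam and detector model of [2]. All results are analytic, and no simulation was performed.

Several ingredients are known. The combination $E_1E_2+\mathbf q_1\cdot\mathbf q_2$ is due to Tovey [8], who used its endpoint, whereas we use its mean. The isotropy of scalar decays was exploited in [9, 10]. Phase space boundaries were used in [11], and the dilepton energy edges at fixed invariant mass appear in [6]. Our exponent is the classical one for locating a cusp in a density [12].

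Section 2 gives the decay distributions and benchmark points, and section 3 states our assumptions. Sections 4 and 5 treat the two production processes. Section 6 collects the mass measurements, and section 7 concludes.

## 2 Inert Doublet Model

The processes (1.1) involve only gauge couplings and the three masses. Let a scalar of mass $M$ and momentum $P$ decay to $H$ and a boson $V=W,Z$, which gives massless fermions with momenta $k_1,k_2$. We write

$$q=k_1+k_2,\quad t=q^2,\quad \Delta=M-m_H,\quad \Sigma=M+m_H,\quad D=\Delta\Sigma .$$

The condition $(P-q)^2=m_H^2$ fixes the energy of the pair in the parent rest frame,

$$E^*=\frac{D+t}{2M}. \tag{2.1}$$

The squared amplitude is proportional to $[2(P\cdot k_1)(P\cdot k_2)-M^2k_1\cdot k_2]/(m_V^2-t)^2$. The bracket equals $\frac18\lambda\sin^2\chi$, where $\lambda=(\Delta^2-t)(\Sigma^2-t)$ and $\chi$ is the helicity angle of the pair. Phase space adds a factor $\lambda^{1/2}$. For an off-shell boson this gives the known spectrum (cf. [6])

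$$\frac{d\Gamma}{dz\,d\cos\chi}\propto\frac{\Delta^5\Sigma^3}{M^3}\,W(z)\sin^2\chi,\qquad W(z)=\frac{(1-z)^{3/2}(1-r_1z)^{3/2}}{(1-r_2z)^2}, \tag{2.2}$$

with $z=t/\Delta^2$, $r_1=\Delta^2/\Sigma^2$ and $r_2=\Delta^2/m_V^2$.

### Benchmark Points

For comparison we keep the points and cross sections of [2]. They predate recent constraints such as [13], but our formulae do not depend on this choice.

Table 1 lists the mean $\langle t\rangle$ and the standard deviation $\sigma_t$. These and the branching ratios follow by expanding (2.2) in $r_1,r_2$ and using $\int_0^1z^k(1-z)^{3/2}dz=\mathrm B(k+1,\frac52)$.

| | BP1 | BP2 | BP3 |
|---|---|---|---|
| $m_H,\ m_A,\ m_{H^\pm}$ [GeV] | 57.5, 113, 123 | 85.5, 111, 140 | 128, 134, 176 |
| $\sigma(H^+H^-),\ \sigma(AH)$ [fb] | 82.2, 45 | 70.9, 42.9 | 44.6, 34.2 |
| BR$(H^\pm\to HW^*)$ | 1.00 | 0.955 | 0.661 |
| $\langle t\rangle,\ \sigma_t$ for $H^\pm$ [GeV$^2$] | 1594, 1039 | 1001, 685 | 746, 521 |
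| $\langle t\rangle,\ \sigma_t$ for $A$ [GeV$^2$] | 984, 693 | 190, 140 | 10.3, 7.7 |

*Table 1. Benchmark points, with cross sections at $\sqrt s=0.5$ TeV.*

The method of [2] assumes that $\sqrt t$ peaks at $\Delta$, but the spectrum (2.2) vanishes there. For BP1 the dilepton mass has a broad maximum at 31.6 GeV, and only $4\times10^{-4}$ of the events lie within 1 GeV of $\Delta=55.5$ GeV. The peak at $55.37\pm0.01$ GeV reported in [2] is therefore incompatible with the IDM matrix element. Likewise, the dijet mass in $H^\pm$ decays peaks at 44.5 GeV, far below $\Delta=65.5$ GeV. The statistical errors of [2] come from fits to its narrow peaks and do not carry over to (2.2).

## 3 Analysis Setup

**Beams.** The nominal beam energy is $E_b=\sqrt s/2$. Collinear radiation leaves the beams with energy fractions $x_1,x_2$, so that $\hat s=x_1x_2s$. Near $x_i=1$, initial state radiation (ISR) has a density proportional to $(1-x_i)^{b/2-1}$ [14], where

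$$b=\frac{2\alpha}{\pi}\Big(\ln\frac{s}{m_e^2}-1\Big)\simeq0.124\quad\text{at 0.5 TeV}. \tag{3.1}$$

The hard process is taken at leading order, and the scalars are treated in the narrow width approximation.

**Detector.** As in [2], lepton momenta are exact, and jet energies are smeared independently with zero mean. We neglect jet masses and photons radiated by the final leptons. The pair momentum $q$ and $t=2k_1\cdot k_2$ are linear in each jet energy, so their means do not depend on the resolution.

**Selection.** The sum rules refer to inclusive signal averages, after background subtraction. The boundary method of sections 5.2–5.4 includes cuts and backgrounds explicitly.

Let $q$ be the total momentum of any covariantly defined set of decay products of one scalar, such as the charged lepton or all hadrons. The decay is isotropic, so the mean of $\mathbf q$ vanishes in the parent rest frame. Two scalars also decay independently once their momenta are given. Hence

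$$\langle q^\mu\rangle_P=\xi P^\mu,\qquad \langle q_1^\mu q_2^\nu\rangle=\xi_1\xi_2\,\langle P_1^\mu P_2^\nu\rangle,\qquad \xi=\langle E^*\rangle/M. \tag{3.2}$$

The decay matrix element, showering and hadronization enter only through the numbers $\xi_i$.

## 4 $e^+e^-\to H^+H^-$

### 4.1 Sum Rules

In this section $M=m_{H^\pm}$. We use events in which both scalars decay directly to $HW^{(*)}$, and count cascades through $A$ as background. In a semi-leptonic event, let $q_\ell$ be the lepton momentum and $q_h$ the total hadronic momentum. Define

$$\rho=\frac{\langle E_\ell E_h+\mathbf q_\ell\cdot\mathbf q_h\rangle}{\langle E_\ell\rangle\langle E_h\rangle}.$$

By (3.2), the factors $\xi_\ell$ and $\xi_h$ cancel:

$$\rho=\frac{\langle P_1^0P_2^0+\mathbf P_1\cdot\mathbf P_2\rangle}{\langle P_1^0\rangle\langle P_2^0\rangle}. \tag{4.1}$$

Without radiation, $P_i^0=E_b$ and $\mathbf P_2=-\mathbf P_1$, so the numerator equals $M^2$. Therefore

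$$\boxed{m_{H^\pm}^2=E_b^2\,\frac{\langle E_\ell E_h+\mathbf q_\ell\cdot\mathbf q_h\rangle}{\langle E_\ell\rangle\langle E_h\rangle}} \tag{4.2}$$

This holds for any $m_H$, and for on-shell as well as off-shell $W$ bosons. It needs no jet clustering. A common miscalibration of the hadronic momenta cancels in the ratio.

With radiation, the two parents still have opposite transverse momenta and a common transverse mass $m_T$. Their rapidities along the beam satisfy $y_1+y_2=\ln(x_1/x_2)$. Thus

$$P_1^0P_2^0+\mathbf P_1\cdot\mathbf P_2=m_T^2\cosh(y_1+y_2)-P_T^2=M^2+m_T^2\,\frac{(x_1-x_2)^2}{2x_1x_2}.$$

Scalar pairs have a $\sin^2\theta$ distribution in their centre of mass frame. It gives $\langle\sin^2\theta\rangle=4/5$ and hence $\langle m_T^2\rangle=(\hat s+M^2)/5$. Equation (4.1) becomes

$$\rho=\frac{M^2+\Lambda}{E_b^2\,\bar x^2},\qquad \bar x=\Big\langle\frac{x_1+x_2}{2}\Big\rangle,\qquad \Lambda=\Big\langle\frac{(\hat s+M^2)(x_1-x_2)^2}{10\,x_1x_2}\Big\rangle . \tag{4.3}$$

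These averages are weighted by the luminosity spectrum, which may include beamstrahlung, times $\sigma(\hat s;M)$. The only unknown in (4.3) is $M$. It is fixed locally wherever the slope $d\ln\rho/d\ln M^2=1+O(b)$ is non-zero. For orientation, a rough first-order evaluation for BP1 gives $\bar x\approx0.97$, $\Lambda/M^2\approx0.04$ and a slope near 0.9.

To obtain the dark matter mass, we average the identity $m_H^2=M^2-2P\cdot q_h+t$. Equation (3.2) gives $\langle P\cdot q_h\rangle=\xi_hM^2$ and $\langle E_h\rangle=\xi_hE_b\bar x$, so

$$\boxed{m_H^2=m_{H^\pm}^2\Big(1-\frac{2\langle E_h\rangle}{E_b\,\bar x}\Big)+\langle t\rangle} \tag{4.4}$$

Fully hadronic events also measure $\langle E_h\rangle$, as half of their mean visible energy. This requires no pairing of jets.

### 4.2 Statistical Errors

We compute the errors at fixed collision energy and to leading order in the inverse sample size. There are $n_s$ semi-leptonic and $n_4$ fully hadronic events, containing $n=n_s+2n_4$ hadronic decays. We estimate $\langle E_h\rangle$ from all $n$ decays and the other averages from the $n_s$ events. The two kinds of sample mean are denoted $[\,\cdot\,]_n$ and $[\,\cdot\,]_s$.

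Write the momentum of system $i=\ell,h$ in its parent rest frame as $\xi_iM(1+\delta_i,\boldsymbol\pi_i)$, and put $d_i=\langle\delta_i^2\rangle$ and $\kappa_i=\langle\boldsymbol\pi_i^2\rangle$. The parents have opposite velocities of size $\beta$. Boosting to the laboratory gives

$$E_i=\xi_iE_b(1+\delta_i+\beta\pi_i^\parallel),\qquad E_\ell E_h+\mathbf q_\ell\cdot\mathbf q_h=\xi_\ell\xi_hM^2\big\{(1+\delta_\ell)(1+\delta_h)+\boldsymbol\pi_\ell\cdot\boldsymbol\pi_h\big\},$$

where $\pi_i^\parallel$ is the component along the parent's motion. By (2.1), $t-\langle t\rangle=2\xi_hM^2\delta_h$. Linearizing (4.2) and (4.4), we find

$$\frac{\delta (M^2)}{M^2}=\epsilon_1+\epsilon_2,\qquad \frac{\delta (m_H^2)}{M^2}=(1-2\xi_h)\,\epsilon_1+\epsilon_2,$$

with

$$\epsilon_1=[\delta_\ell\delta_h+\boldsymbol\pi_\ell\cdot\boldsymbol\pi_h-\beta\pi_\ell^\parallel]_s,\qquad \epsilon_2=[\delta_h]_s-[\delta_h+\beta\pi_h^\parallel]_n .$$

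At fixed hadronic momenta $\epsilon_1$ has zero mean, so $\epsilon_1$ and $\epsilon_2$ are uncorrelated. Isotropy gives $\langle\pi_i^a\pi_i^c\rangle=\kappa_i\delta^{ac}/3$ and $\langle\delta_i\boldsymbol\pi_i\rangle=0$. The two variances are then

$$V_1=\frac{d_\ell d_h+\kappa_\ell(\kappa_h+\beta^2)/3}{n_s},\qquad V_2=\frac{\beta^2\kappa_h}{3n}+d_h\Big(\frac1{n_s}-\frac1n\Big), \tag{4.5}$$

and the errors are

$$\delta m_{H^\pm}=\frac M2\sqrt{V_1+V_2},\qquad \delta m_H=\frac{M^2}{2m_H}\sqrt{(1-2\xi_h)^2V_1+V_2}. \tag{4.6}$$

Jet smearing adds terms of order $\sigma_E^2/E^2\lesssim10^{-2}$ to the variances per event, which we neglect.

The coefficients follow from (2.1) and (2.2). For the lepton we use its rest frame energy $(E^*+|\mathbf q^*|\cos\chi)/2$ and $\langle\cos^2\chi\rangle=1/5$:

$$\xi_h=\frac{D+\langle t\rangle}{2M^2},\qquad d_h=\frac{\sigma_t^2}{(D+\langle t\rangle)^2},\qquad \kappa_h=1+d_h-\frac{\langle t\rangle}{\xi_h^2M^2},$$

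$$d_\ell=d_h+\frac{\kappa_h}{5},\qquad \kappa_\ell=1+d_\ell .$$

Table 2 gives their values. The event numbers include BR$(H^\pm\to HW^*)^2$ and $W$ decay fractions of 0.292 (semi-leptonic) and 0.457 (fully hadronic).

| | $n_s$ | $n$ | $\beta^2$ | $\xi_h$ | $d_h$ | $\kappa_h$ | $10^6V_1$ | $10^6V_2$ |
|---|---|---|---|---|---|---|---|---|
| BP1 | 12000 | 49600 | 0.758 | 0.443 | 0.0060 | 0.470 | 37.6 | 2.8 |
| BP2 | 9440 | 39000 | 0.686 | 0.339 | 0.0027 | 0.559 | 49.0 | 3.5 |
| BP3 | 2850 | 11800 | 0.504 | 0.248 | 0.0012 | 0.608 | 146 | 9.0 |

*Table 2. Inputs to (4.6) for 500 fb$^{-1}$ at 0.5 TeV.*

There is also a bound valid for every mass spectrum. The energy $E^*$ lies between $D/2M$ and $\Delta$, whose ratio is below 2. A variable in $[a,2a]$ with mean $\mu$ has variance at most $(2a-\mu)(\mu-a)\le\mu^2/8$. Hence $d_h\le1/8$, $\kappa_h\le9/8$ and $d_\ell\le0.35$. These give $n_sV_1\le1$ and $n_sV_2\le3/8$, so

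$$\frac{\delta m_{H^\pm}}{m_{H^\pm}}<\frac{0.6}{\sqrt{n_s}}. \tag{4.7}$$

## 5 $e^+e^-\to AH$

Now $M=m_A$, and the $Z$ boson is off shell.

### 5.1 Mass Difference

At known $m_H$, the mean $\langle t\rangle=\Delta^2\langle z\rangle$ determines $\Delta$ uniquely. To see this, note that (2.2) gives

$$\frac{\partial\ln W}{\partial\ln\Delta}=\frac{4r_2z}{1-r_2z}-3\Big(1-\frac\Delta\Sigma\Big)\frac{r_1z}{1-r_1z}.$$

The measured $Z$ width requires $\Sigma\ge m_Z$, so $r_1\le r_2$ and this expression increases with $z$. Its covariance with $z$, which equals $d\langle z\rangle/d\ln\Delta$, is therefore positive. Thus $d\ln\langle t\rangle/d\ln\Delta\ge2$, and $n_A$ events give

$$\delta\Delta\le\frac{\Delta\,\sigma_t}{2\langle t\rangle\sqrt{n_A}}. \tag{5.1}$$

We use leptons and jets for BP1 and BP2, and only leptons for BP3. Then $n_A=17200$, 16400 and 1150, and (5.1) gives 0.15, 0.07 and 0.07 GeV. The extracted $\Delta$ depends negligibly on the input $m_H$, since $|\partial\Delta/\partial m_H|<0.02$ at these points.

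### 5.2 Leptonic Final State: the Boundary

Let $(E,\mathbf q)$ be the dilepton momentum and $m=\sqrt t$. Define two observables,

$$v=\frac{|\mathbf q|}{\sqrt s-E},\qquad u=\frac{(\sqrt s-E)^2-\mathbf q^2}{2(\sqrt s-E)}.$$

Without radiation, $A$ and $H$ are produced with momentum $p$ and energies $E_A$ and $E_H=\sqrt s-E_A$. The system recoiling against the leptons, with momentum $R$, consists of two $H$ bosons. The directly produced one, with momentum $k$, therefore obeys $2R\cdot k=R^2$. This reads $u=E_H-pv\cos\psi$, where $\psi$ is the angle between $\mathbf q$ and the direction of $A$.

The events are thus bounded by a straight line, whose intercept and slope give both masses:

$$\boxed{u=E_H-p\,v,\qquad m_H^2=E_H^2-p^2,\qquad m_A^2=(\sqrt s-E_H)^2-p^2} \tag{5.2}$$

Part of this line remains a boundary in the presence of radiation. Put $\cosh y=E/m$, $\cosh\eta=E^*/m$ and $\cosh Y_0=E_A/m_A$. Using $s-2\sqrt sE_H=D$, the height of an event above the line is

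$$\tau\equiv u-E_H+pv=\frac{m_A\,m\,[\cosh\eta-\cosh(y-Y_0)]}{\sqrt s-E}. \tag{5.3}$$

Choose a closed segment of the branch $y=Y_0+\eta$ with $0<m<\Delta$, inside the detector acceptance. Our *window* is a fixed narrow band around this segment, with $v$ in an interval $J$. Choosing it requires approximate masses only, to an accuracy independent of $\mathcal L$. In the window $y>Y_0$ and $y>\eta$, and $\tau$ is a smooth positive multiple of $\zeta=Y_0+\eta-y$.

If momentum $g$ is radiated, momentum conservation gives

$$2\sqrt s\,(E_A-P^0)=2k\cdot g+g^2\ge0 .$$

The rapidity of $A$, defined by $\cosh Y=P^0/m_A$, therefore never exceeds $Y_0$. For soft radiation, $Y_0-Y$ is a positive linear combination of $1-x_1$ and $1-x_2$. Convolving their densities shows that $Y$ has density $(Y_0-Y)^{b-1}G(Y)$ with $G(Y_0)>0$.

At fixed $Y$ and $m$, isotropy makes $E$ uniform between $m\cosh(Y-\eta)$ and $m\cosh(Y+\eta)$. With a selection efficiency $\varepsilon(m,y,Y)$, the signal in the window is

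$$\frac{d\sigma}{dm\,dy}\propto\frac{d\Gamma}{dm}\,\frac{\sinh y}{2\sinh\eta}\int_{Y_0-\zeta}^{Y_0}dY\,(Y_0-Y)^{b-1}\frac{G\,\varepsilon}{\sinh Y}$$

for $\zeta>0$, and zero otherwise. The substitution $Y=Y_0-\zeta z'$ extracts a factor $\zeta^b$. Including the background, the events form a Poisson process with intensity $\mathcal Lf$, where

$$f(v,u)=S(v,u)\,\tau_+^b+B(v,u),\qquad \tau_+=\max(\tau,0). \tag{5.4}$$

We assume that $G\varepsilon$ is positive, and that $G\varepsilon$ and $B$ are Hölder continuous with some exponent $\nu\in(b,1]$. Then $S$ is also positive and Hölder continuous. Beamstrahlung which retains a peak at $x_i=1$ and adds a $(1-x_i)^{-2/3}$ tail is covered by $\nu=1/3$. The functions $S$ and $B$ need not be known.

### 5.3 Precision of the Boundary Fit

Label a trial line $u=l_\theta(v)$ by its heights $\theta=(\theta_-,\theta_+)$ at the two ends of $J$. We use the maximum norm, and $\theta_0$ denotes the true line. Compare the event counts in two adjacent strips of width $w$:

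$$T_w(\theta)=N\{0<u-l_\theta(v)<w\}-N\{-w<u-l_\theta(v)<0\}.$$

Only lines whose strips lie in the window are considered. With $w_j=2^{-j}w_0$, the fit is defined as follows.

1. Let $\hat\theta^{(0)}$ maximize $T_{w_0}$ on the lattice $(w_0/12)\mathbb Z^2$.
2. For $j\ge1$, let $\hat\theta^{(j)}$ maximize $T_{w_j}$ over the points of $(w_j/12)\mathbb Z^2$ within $(2K+1)w_j$ of $\hat\theta^{(j-1)}$.

*For $0<b<1/2$ there are constants $K$, $w_0$ and $C$ such that, for all $j$ and $\mathcal L$,*

$$\Pr\big(\|\hat\theta^{(j)}-\theta_0\|>Kw_j\big)\le\frac{C}{\mathcal L\,w_j^{1+2b}}. \tag{5.5}$$

*The constants depend only on $b$, $\nu$, the window with its margin around the true line, and bounds on $S$, $1/S$, $B$ and their Hölder constants.*

The proof has three steps.

**Mean value.** Let $a(v)$ be the value of $S$ on the true line, and $\bar a=\int_Ja\,dv$. The remainder

$$f-a\tau_+^b=B+(S-a)\tau_+^b$$

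changes by $O(w^\nu)$ when $u$ changes by $w$. Indeed, $|S-a|=O(|\tau|^\nu)$, while $\tau_+^b$ changes by at most $w^b$ for $|\tau|\le w$ and by at most $bw\tau^{b-1}$ for $\tau>w$. Hence, uniformly in $\theta$,

$$\langle T_w(\theta)\rangle=\mathcal Lw^{1+b}\big[\Phi(\theta)+O(w^{\nu-b})\big],\qquad \Phi(\theta)=\int_Ja(v)\,\phi(h(v))\,dv, \tag{5.6}$$

where $h=(l_\theta-l_{\theta_0})/w$ and

$$\phi(h)=\int_0^1\big[(h+r)_+^b-(h+r-1)_+^b\big]\,dr .$$

We choose $w_0$ smaller than half the margin, and so small that the error term in (5.6) is at most $\bar a/96$.

**Near and distant lines.** The integrand of $\phi$ lies in $[0,1]$, so $0\le\phi\le1$ and $|\phi'|\le1$. Also $\phi(0)=1/(1+b)>2/3$, while $\phi(h)\le b<1/2$ for $|h|\ge2$.

The lattice point $\theta_*$ nearest to $\theta_0$ has $|h|\le1/24$. Therefore

$$\Phi(\theta_*)\ge\Big(\frac23-\frac1{24}\Big)\bar a .$$

If $\|\theta-\theta_0\|>Kw$, the affine function $h$ exceeds $K$ in modulus at one end of $J$. The set where $|h|<2$ then has length at most $4|J|/(K-2)$. Taking $K\ge2+96|J|\max a/\bar a$ gives

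$$\Phi(\theta)\le\Big(\frac12+\frac1{24}\Big)\bar a .$$

The gap between these two bounds is $\bar a/12$.

**Fluctuations.** Call step $j$ successful if $\|\hat\theta^{(j)}-\theta_0\|\le Kw_j$. If step $j-1$ was successful, $\theta_*$ is a candidate at step $j$, and all candidates lie within $(4K+1)w_j$ of $\theta_0$. They thus belong to a non-random set of lattice points whose size is bounded in terms of $K$. At step 0 the candidates also form a fixed finite set containing $\theta_*$.

Each $T_w$ has variance at most $2\mathcal Lw|J|\sup f$. By Chebyshev's inequality, the probability that any point of this set deviates from its mean by more than $\mathcal Lw_j^{1+b}\bar a/96$ is at most $C'/(\mathcal Lw_j^{1+2b})$.

If no such deviation occurs, the fluctuations and error terms together use at most $4\bar a/96$ of the gap. No distant line can then beat $\theta_*$, and step $j$ is successful. The failure probabilities form a geometric series, whose sum up to step $j$ is at most twice its last term. This proves (5.5).

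At any fixed confidence level we may stop at $w_j\propto\mathcal L^{-1/(1+2b)}$. The masses are smooth functions of $\theta$ by (5.2), so

$$\boxed{\delta m_H,\ \delta m_A=O\big(\mathcal L^{-1/(1+2b)}\big),\qquad \frac1{1+2b}\simeq0.80} \tag{5.7}$$

### 5.4 Optimality of the Exponent

Suppose that $B\ge B_0>0$ and that $S$ depends on the masses in a Lipschitz way. Then no estimator based on the values $(v,u)$ in the window has a better exponent, even if $S$ and $B$ are known.

To show this, compare two mass hypotheses with the same $p$ and with $E_H$ differing by $\delta$. By (5.2), both $m_H$ and $m_A$ differ by at least $\delta$. The Kullback–Leibler divergence between the two Poisson processes is

$$\mathcal L\int\Big(f\ln\frac f{f'}-f+f'\Big)\le\frac{\mathcal L}{B_0}\int(f-f')^2\le C''\mathcal L\,\delta^{1+2b}.$$

In the last step, the change of $S$ contributes $O(\delta^2)$. The shift of the line contributes a multiple of

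$$\int\big[\tau_+^b-(\tau-\delta)_+^b\big]^2d\tau=\delta^{1+2b}\int\big[r_+^b-(r-1)_+^b\big]^2dr,$$

and this integral converges for $b<1/2$.

For $\delta=(2C''\mathcal L)^{-1/(1+2b)}$, Pinsker's inequality bounds the total variation distance by $1/2$. Under one of the two hypotheses, any estimator of either mass then errs by at least $\delta/2$ with probability at least $1/4$.

## 6 Dark Matter Mass Measurement

The sum rules give the full spectrum in three steps: $m_{H^\pm}$ from (4.3), then $m_H$ from (4.4), and finally $m_A=m_H+\Delta$ from section 5.1. The averages satisfy these relations exactly, so the only bias of the method is the finite-sample one, of order $1/n_s$ or $1/n_A$. Table 3 lists the errors.

| Mass | Quantity [GeV] | BP1 | BP2 | BP3 |
|---|---|---|---|---|
| $m_{H^\pm}$ | **error, this work** | **0.39** | **0.51** | **1.10** |
| | shift (quoted error) in [2] | −3.71 (0.12) | −1.99 (0.17) | −5.69 (0.51) |
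| $m_H$ | **error, this work** | **0.24** | **0.34** | **0.82** |
| | shift (quoted error) in [2] | +2.73 (0.06) | +4.07 (0.11) | +2.15 (0.39) |
| $m_A$ | **error, this work** | **0.28** | **0.34** | **0.83** |
| | shift (quoted error) in [2] | +2.43 (0.07) | +3.50 (0.12) | +2.01 (0.46) |

*Table 3. Results for 500 fb$^{-1}$ at 0.5 TeV. Our errors refer to the inclusive signal at fixed collision energy.*

Our errors are 2.4 to 12 times smaller than the shifts in [2]. They exceed the statistical errors quoted there, which rely on the peaks ruled out in section 2. BP1 is close to the off-shell point of [7], where $m_H=60$ GeV and $m_{H^\pm}=120$ GeV. For these two masses we obtain 0.3–0.4% with 0.5 ab$^{-1}$, against a few per cent with 20 ab$^{-1}$.

These comparisons favour us, because [2, 7] include radiation, cuts and backgrounds in their errors. Laboratory cuts which remove signal also require an acceptance correction to the sum rules. As a rough guide only, an efficiency $\varepsilon$ and a background-to-signal ratio $N_B/N_S$ enlarge the errors by $\sqrt{(1+N_B/N_S)/\varepsilon}$. With the semi-leptonic values of [2], this factor is about 2 for BP1 and 1.5 for BP2. For BP3 it is about 6, which would remove the gain at that point.

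The boundary fit needs neither an acceptance correction nor a background subtraction, and it uses no jets. By (5.7), it eventually overtakes every measurement of $m_H$ and $m_A$ whose error scales as $\mathcal L^{-1/2}$. It also works below the $H^+H^-$ threshold, where the procedures of [2, 5, 7] give no absolute mass for an off-shell $Z$.

We have not optimized the constants in (5.5), and do not claim that the crossover occurs by 500 fb$^{-1}$. In a real experiment the faster scaling ends when $w$ reaches the tracking resolution or the beam energy spread. Both are neglected here, as in [2].

Finally, the masses can be checked without any knowledge of the beam spectrum. For a parent with Lorentz factor $\gamma$, the energy $E$ of the visible pair is uniform at fixed $t$. This gives

$$\langle E\rangle_t=\langle\gamma\rangle\frac{D+t}{2M},\qquad \langle4E^2-t\rangle_t=\frac{4\langle\gamma^2\rangle-1}{3M^2}\big[(D+t)^2-M^2t\big].$$

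Averaging each relation with weights $1$ and $t$ eliminates the production factors:

$$D=\frac{\langle t^2\rangle\langle E\rangle-\langle t\rangle\langle tE\rangle}{\langle tE\rangle-\langle t\rangle\langle E\rangle},\qquad M^2=\frac{\langle(t-c)(D+t)^2\rangle}{\langle(t-c)\,t\rangle},\qquad c=\frac{\langle t(4E^2-t)\rangle}{\langle4E^2-t\rangle}. \tag{6.1}$$

The first denominator is proportional to $\sigma_t^2>0$. The second is positive because $(D+t)^2/t-M^2$ is positive and decreasing for $t\le\Delta^2$, which implies $c<\langle t^2\rangle/\langle t\rangle$.

For unsmeared momenta, (6.1) gives $M$ and $m_H^2=M^2-D$ for any production mechanism. It is an exact counterpart of the method of [10], which fits an ansatz to the energy spectra. It relies on the weak dependence of $E^*$ on $t$, so we propose it only as a cross-check.

## 7 Conclusions

All three inert scalar masses follow from exact relations among event averages. The charged scalar mass is given by one momentum correlation, independent of $m_H$, the decay dynamics and the jet energy scale. At fixed collision energy, its signal-only relative error is below $0.6/\sqrt{n_s}$ for any spectrum. For the benchmark points, the corresponding errors on the three masses are 0.24–1.1 GeV with 500 fb$^{-1}$, without the GeV-size shifts of the peak method. A detector simulation is still needed to turn these numbers into experimental projections.

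The two neutral masses also follow from a straight boundary in the dilepton distribution. For exact leptons and monochromatic beams, with ISR, cuts and an unknown smooth background, their errors scale as $\mathcal L^{-0.80}$. No estimator using the same data has a better exponent.
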